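\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\inj}{\hookrightarrow}

\begin{document}
\title[The range of equivariant purity]{The exact range of the equivariant purity and blow-up theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
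Let $G$ be a smooth affine group scheme over an arbitrary field. We determine the smooth $G$-schemes $Z$ such that purity holds for every closed immersion $Z\inj X$ in the equivariant motivic homotopy category of Krishna and {\O}stv{\ae}r. The answer is a reductivity condition on the stabilizers of $Z$, and the same condition characterizes the blow-up theorem. Consequently, each theorem holds for all smooth $G$-schemes if and only if $G^0$ is a torus and the order of $G/G^0$ is invertible. In particular, both fail for $SL_2$ in characteristic zero. This answers a comparison question of Hoyois in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we find the exact range of validity of the purity and blow-up theorems in the equivariant motivic homotopy category ${\rm Ho}^G_{\A^1}(k)$. Krishna and {\O}stv{\ae}r constructed this category for smooth affine group schemes $G$ over a field $k$. They proved the two theorems when $k$ is algebraically closed and $G$ is cyclic of prime order different from the characteristic \cite[Theorem~1.1(5) and \S~9]{KO}. We replace these hypotheses by a necessary and sufficient condition.

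Let $\Sm^G_k$ be the category of smooth separated $G$-schemes of finite type over $k$, and let $K$ be an algebraic closure of $k$. We say that $Z\in\Sm^G_k$ has {\sl reductive isotropy} if the scheme-theoretic stabilizer $G_z$ is linearly reductive
\begin{itemize}
\item for every $z\in Z(K)$ whose orbit is closed in $Z_K$, when ${\rm char}(k)=0$;
\item for every $z\in Z(K)$, when ${\rm char}(k)>0$.
\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a smooth affine group scheme over any field $k$. The following are equivalent for $Z\in\Sm^G_k$.
\begin{enumerate}
\item $Z$ has reductive isotropy.
\item For every closed immersion $Z\inj X$ in $\Sm^G_k$, deformation to the normal cone induces an isomorphism $X/(X\setminus Z)\simeq\Th(N_{Z/X})$ in ${\rm Ho}^G_{\A^1,\bullet}(k)$.
\item For every closed immersion $Z\inj X$ in $\Sm^G_k$, there is some isomorphism $X/(X\setminus Z)\simeq\Th(N_{Z/X})$ in ${\rm Ho}^G_{\A^1,\bullet}(k)$.
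\item For every closed immersion $Z\inj X$ in $\Sm^G_k$, with complement $U$, blow-up $X'$ and exceptional divisor $P$, the map $X'/U\amalg_P Z\to X/U$ is a motivic weak equivalence.
\end{enumerate}
\end{thm}

No assumption is made on the stabilizers of $X$ away from $Z$, and nothing is required to be quasi-projective. Letting $Z$ vary, we obtain a classification of groups.

\begin{thm}\label{thm:groups}
The following are equivalent for a smooth affine group scheme $G$ over any field $k$.
\begin{enumerate}
\item $G^0$ is a torus and the order of $G/G^0$ is invertible in $k$.
\item The purity theorem holds for all closed immersions in $\Sm^G_k$.
\item The blow-up theorem holds for all closed immersions in $\Sm^G_k$.
\item The projection of every equivariant torsor under an equivariant vector bundle in $\Sm^G_k$ is a motivic weak equivalence.
\end{enumerate}
\end{thm}

The harder half of Theorem~\ref{thm:main} is the necessity of (1). Cohomology of fixed loci gives quick counterexamples to purity for special centres (Example~\ref{exm:diag}). It cannot disprove the blow-up theorem, because \'etale cohomology satisfies descent for abstract blow-ups. We use instead the cohomology of a jet scheme of the fixed locus, formed with an Artin algebra whose automorphisms cannot degenerate.

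\vskip .3cm

{\sl Related works:}
Heller, Krishna and {\O}stv{\ae}r extended purity to finite abelian groups of invertible order over perfect fields with enough roots of unity \cite[Theorem~7.6]{HKO}. Hoyois proved both theorems for tame groups, which include the reductive groups in characteristic zero \cite[Theorem~3.23]{Hoyois}. His category is built from $G$-quasi-projective schemes, and all torsors under vector bundles are inverted in it. It agrees with ${\rm Ho}^G_{\A^1}(k)$ for finite constant tame groups, and he left open whether it does for other tame groups \cite[\S~1.3]{Hoyois}. The proof of Theorem~\ref{thm:groups} shows that it does not when $G^0$ is not a torus. Khan and Ravi \cite{KR} developed motivic homotopy theory, assuming only $\A^1$-invariance, over stacks with nice stabilizers.

In view of \cite{Hoyois} and \cite{KR}, the sufficiency of (1) in Theorem~\ref{thm:groups} should be regarded as essentially known. What we add is the sufficiency in Theorem~\ref{thm:main} for arbitrary $G$, and all the converse statements. Our proof of sufficiency follows the pattern of \cite{MV}, \cite{KO} and \cite{Hoyois}, with the slice theorem of Alper, Hall and Rydh \cite{AHR} as geometric input. Fixed loci are a standard source of invariants in this subject, see for example \cite{Herrmann}.

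\vskip .3cm

{\sl Brief outline of the paper:}
We recall the formal properties of closed pairs in \S~\ref{sec:pairs}. Sufficiency is proved in \S~\ref{sec:lin}. The jet invariants are constructed in \S~\ref{sec:jets}, and we use them in \S~\ref{sec:fail} to prove necessity.

\vskip .3cm

{\sl Scope:}
Theorem~\ref{thm:main} classifies centres and not individual immersions. For instance, the zero section of an equivariant vector bundle satisfies both theorems whatever its stabilizers are.

\section{Closed pairs in the equivariant motivic homotopy category}\label{sec:pairs}

\subsection{The $eN$-topology}
Let $Z\subseteq X$ be an invariant closed subscheme. A {\sl distinguished neighborhood} of $Z$ is an \'etale map $Y\to X$ in $\Sm^G_k$ which is an isomorphism over $Z$. Together with $X\setminus Z\inj X$ it defines a distinguished square. These squares generate the equivariant Nisnevich topology, or $eN$-topology. The category ${\rm Ho}^G_{\A^1}(k)$ is the localization of simplicial presheaves on $\Sm^G_k$ which makes the empty scheme initial, the distinguished squares homotopy cocartesian, and the projections $X\times\A^1\to X$ invertible.

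We use three facts from \cite[\S\S~3--5]{KO} and \cite{HKO}.
\begin{itemize}
\item A finite family of equivariant \'etale maps to $X$ is an $eN$-cover if $X$ has a finite filtration by invariant closed subschemes such that, over each stratum, some member has an equivariant section.
\item If $X_\bullet$ is the \v{C}ech nerve of an $eN$-cover of $X$, then $X$ is the homotopy colimit of $X_\bullet$.
\item Equivariant vector bundle projections are motivic weak equivalences.
\end{itemize}

\subsection{Good pairs}
A {\sl pair} $(X,Z)$ is a closed immersion in $\Sm^G_k$. We always write $U=X\setminus Z$, $N=N_{Z/X}$, $X'$ for the blow-up and $P$ for its exceptional divisor. Let $D\to\A^1$ be the deformation to the normal cone. It contains $Z\times\A^1$, and its fibers over $1$ and $0$ are $X$ and $N$. We get maps
\[
X/U\xrightarrow{\ \alpha\ } D/(D\setminus (Z\times\A^1))\xleftarrow{\ \beta\ }\Th(N),
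\qquad
\gamma: X'/U\amalg_PZ\to X/U .
\]
Up to Zariski excision, $\alpha$ and $\beta$ are the maps used in \cite[\S~9]{KO}.

\begin{defn}
A pair is {\sl good} if $\alpha$, $\beta$ and $\gamma$ are motivic weak equivalences.
\end{defn}

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item A pair $(X,Z)$ is good if $Z=\emptyset$, or if $Z$ is the zero section of an equivariant vector bundle $X$.
\item If $Y\to X$ is a distinguished neighborhood of $Z$, then $(Y,Z)$ is good if and only if $(X,Z)$ is.
\item Let $\{X_i\to X\}$ be a finite $eN$-cover. If the pullback of $(X,Z)$ to every $X_{i_0}\times_X\cdots\times_XX_{i_n}$ is good, then $(X,Z)$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The empty case is trivial. For a vector bundle, the pair $(D,Z\times\A^1)$ is isomorphic to $(X,Z)\times\A^1$, so $\alpha$ and $\beta$ are equivalences. Both $P\inj X'$ and $Z\inj X$ are zero sections of vector bundles, so $\gamma$ is an equivalence.

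(2) The induced maps of deformation spaces and of blow-ups are distinguished neighborhoods of $Z\times\A^1$ and of $P$. So the sources and targets of $\alpha,\beta,\gamma$ are unchanged up to equivalence.

(3) All schemes occurring in $\alpha,\beta,\gamma$ lie over $X$, and their formation commutes with \'etale base change. Hence each of the three maps is the pointed homotopy colimit of the corresponding maps for the \v{C}ech nerve.
\end{proof}

\section{Linearization along a centre with reductive isotropy}\label{sec:lin}

\subsection{Cohomologically affine $G$-schemes}
Following Alper \cite[\S~3]{Alper}, we call a separated $G$-scheme $W$ of finite type {\sl cohomologically affine} if $\sF\mapsto\Gamma(W,\sF)^G$ is exact on equivariant quasi-coherent sheaves. This property is insensitive to extension of $k$, and it passes to $G$-schemes which are affine over $W$. It implies that equivariant vector bundles on $W$ are projective objects. It also implies that $W$ is an affine scheme, by Serre's criterion, because $W\to[W/G]$ is an affine morphism.

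We recall Nagata's theorem \cite[IV, \S~3, 3.6]{DG}: in characteristic $p>0$, an affine algebraic group scheme over $K$ is linearly reductive if and only if its identity component is diagonalizable and its component group has order prime to $p$. In particular, the property then passes to closed subgroup schemes.

\begin{lem}\label{lem:AHR}
Let $X\in\Sm^G_k$ and let $x\in X(K)$ have linearly reductive stabilizer. Then $x$ lies in the image of an \'etale map $W\to X$ in $\Sm^G_k$ with $W$ cohomologically affine.
\end{lem}
\begin{proof}
The stack $[X_K/G_K]$ is of finite type over $K$ and has affine diagonal. For such a stack and a $K$-point $x$ with linearly reductive stabilizer, \cite[Theorem~1.1]{AHR} gives an affine \'etale morphism $[\Spec(A)/G_x]\to[X_K/G_K]$ whose image contains $x$. Its pullback to $X_K$ has the required properties over $K$. By topological invariance of the \'etale site and a limit argument, it descends with its action to $X_{k'}$ for a finite separable extension $k'/k$. Compose with $X_{k'}\to X$.
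\end{proof}

\subsection{From \'etale covers to $eN$-covers}
The symmetric powers used below are those of Rydh's \'etale d\'evissage \cite{Rydh}. For stacks all of whose stabilizers are nice, Nisnevich covers of this kind were constructed in \cite{AHHR}.

\begin{prop}\label{prop:cover}
Let $(X,Z)$ be a pair such that $Z$ has reductive isotropy. Then $X$ has an $eN$-cover consisting of $X\setminus Z$ and finitely many affine schemes $W_d$ such that each $Z_d=Z\times_XW_d$ is cohomologically affine.
\end{prop}
\begin{proof}
Every nonempty invariant closed subset of $Z_K$ contains a closed orbit. So Lemma~\ref{lem:AHR} and quasi-compactness give an equivariant \'etale map $W\to X$ whose image contains $Z$, with $W$ cohomologically affine. This map is affine because $X$ is separated.

For $d\ge1$, let $\widetilde W_d$ be the complement of all diagonals in the $d$-fold fiber product of $W$ over $X$. It is open and closed in that product, hence affine over $W$. The symmetric group $\mathfrak S_d$ acts freely on it. The quotient $W_d$ is an affine $G$-scheme, \'etale over $X$, and empty for large $d$. The image of $W_d$ is the open set where the geometric fibers of $W\to X$ have at least $d$ points. Over the stratum where they have exactly $d$ points, $W_d\to X$ is an isomorphism. Thus the $W_d$ and $X\setminus Z$ form an $eN$-cover.

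The scheme $\widetilde Z_d=Z\times_X\widetilde W_d$ is cohomologically affine, and for an equivariant quasi-coherent sheaf $\sF$ on $Z_d$ we have
\[
\Gamma(Z_d,\sF)^G=\bigl(\Gamma(\widetilde Z_d,\sF)^G\bigr)^{\mathfrak S_d}.
\]
It therefore suffices to find an element of $A=\sO(\widetilde Z_d)^G$ with $\mathfrak S_d$-trace $1$. In characteristic zero, take $1/d!$.

In characteristic $p$ we may assume $k=K$. Let $O\subseteq\widetilde Z_d$ be a closed $G$-orbit and let $I\subseteq\mathfrak S_d$ be the subgroup preserving $O$. Then $I$ is a quotient of the $G$-stabilizer of a point of $Z_d$, which is a subgroup of the stabilizer of a point of $Z$. By Nagata's theorem, $p\nmid|I|$. The distinct $\mathfrak S_d$-translates of $O$ are disjoint and closed. By exactness of invariants, some $a\in A$ equals $1$ on $O$ and $0$ on the other translates. Its trace equals $|I|\neq0$ on $O$.

Hence the traces have no common zero on $\widetilde Z_d$. By exactness again, they generate the unit ideal of $A$. They form an ideal of $A^{\mathfrak S_d}$, over which $A$ is integral, so $1$ is a trace.
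\end{proof}

\subsection{The purity and blow-up theorems}

\begin{prop}\label{prop:lin}
Let $(X,Z)$ be a pair with $X$ affine and $Z$ cohomologically affine. Then there are distinguished neighborhoods $X\leftarrow Y\to N$ of $Z$. In particular, $(X,Z)$ is good.
\end{prop}
\begin{proof}
Embed $X$ as an invariant closed subscheme of a representation $V$. The surjection $Z\times V\to N_{Z/V}$ has an equivariant splitting $\sigma$. The map $N_{Z/V}\to V$, $(z,n)\mapsto z+\sigma(n)$, is \'etale along the zero section. Set $Y_0=X\times_VN_{Z/V}$. It contains $Z$, the map $Y_0\to X$ is \'etale along $Z$, and there is an affine retraction $r:Y_0\to Z$. So $Y_0$ is cohomologically affine.

Let $\mathcal I$ be the ideal of $Z$ in $Y_0$. The natural map $r^*N^\vee\to N^\vee=\mathcal I/\mathcal I^2$ lifts equivariantly to $\mathcal I$. The lift defines a morphism $Y_0\to N$ which is the identity on $Z$ and on normal bundles. It is therefore \'etale along $Z$.

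Restrict to the open subset of $Y_0$ where both maps are \'etale. There $Z$ is open and closed in each of its two preimages. Removing the rest of these preimages gives $Y$. The last assertion follows from Lemma~\ref{lem:formal}.
\end{proof}

\begin{thm}\label{thm:positive}
Suppose that $Z$ has reductive isotropy. Then every pair $(X,Z)$ is good. Moreover, every equivariant torsor $T\to Z$ under a vector bundle is a motivic weak equivalence.
\end{thm}
\begin{proof}
Take the cover of Proposition~\ref{prop:cover}. A fiber product of its members has empty centre if $X\setminus Z$ is one of the factors. Otherwise it is affine, and its centre is affine over some $Z_d$. Now apply Proposition~\ref{prop:lin} and Lemma~\ref{lem:formal}.

For the second assertion take $X=Z$. Over a cohomologically affine scheme, $T$ has an equivariant section and so is a vector bundle. We conclude by passing to the homotopy colimit over the \v{C}ech nerve.
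\end{proof}

\section{Jets of fixed loci}\label{sec:jets}

\subsection{A cohomology theory on $\Sm^G_k$}
Fix a closed subgroup scheme $H\subseteq G_K$ and a finite-dimensional local $K$-algebra $(R,\fm)$. For $S\in\Sm^G_k$, let $S^H$ be the fixed point subscheme of $S_K$. Let $J(S)$ be the separated $K$-scheme of finite type which parametrizes morphisms $\Spec(R)\to S^H$. We call its points {\sl jets}. Every jet has a {\sl base point} in $S^H$.

Let $Y\to S$ be \'etale. The locus in $H\times(Y\times_SS^H)$ where the action agrees with the projection is open and closed. Hence $Y^H$ is open and closed in $Y\times_SS^H$. So $Y^H\to S^H$ is \'etale and $J(Y)=J(S)\times_{S^H}Y^H$. It follows that $J$ takes distinguished squares to Nisnevich squares. Furthermore, $J(S\times\A^1)$ is the product of $J(S)$ with an affine space.

Let $Q$ be either the trivial group or, in characteristic zero, the group $N_{G_K}(H)/H$. It acts naturally on $J(S)$. For a prime $\ell\ne{\rm char}(k)$, put
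\[
h(S)=R\Gamma_{\text{\'et}}([J(S)/Q],\Q_\ell).
\]
This presheaf of complexes vanishes on $\emptyset$, is $\A^1$-invariant, and takes distinguished squares to homotopy Cartesian squares. So it extends to motivic $G$-spaces, inverts motivic weak equivalences, and takes homotopy colimits to homotopy limits. On pointed spaces we use the reduced theory.

For a closed $Q$-stable subset $C\subseteq J(S)$, let $h_C(S)$ be the cohomology with supports in $C$. If $S_0\subseteq S$ is an invariant open subscheme, then
\[
h(S/S_0)=h_{J(S)\setminus J(S_0)}(S).
\]

\begin{exm}\label{exm:diag}
Let $G=SL_2$ and let $Z$ be the diagonal of $X=\P^1\times\P^1$. Take $R=K$, $Q=1$, and let $H$ be the group of upper unitriangular matrices. Then $X^H$ has a single point, which lies on $Z$. So $h(X/U)$ is $\Q_\ell$ in degree $0$. But $(N^H)_{\rm red}=\A^1$, so $h(\Th(N))$ is $\Q_\ell$ in degree $2$. Thus purity fails for this pair over every field.
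\end{exm}

\subsection{A rigid Artin algebra}
From now on we set
\[
R_0=k[x,y]/\bigl((f)+(x,y)^{10}\bigr),\qquad f=x^2y^2+x^7+y^9,\qquad R=R_0\otimes_kK.
\]
Consider the two closed subschemes
\[
Y_1=\Spec(R_0),\qquad Y_2=\Spec\bigl(R_0/(x^8y)\bigr)
\]
of $\A^2$. Let $M_i$ be the reduced $K$-scheme of morphisms $\Spec(R)\to (Y_i)_K$. Thus $M_1$ is the variety of endomorphisms of $R$. We write $\chi$ for the compactly supported Euler characteristic.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item $\Aut(R)$ is open and closed in $M_1$, and its complement is $M_2$.
\item If ${\rm char}(k)=0$, then $\chi(\Aut(R))>0$.
\item If ${\rm char}(k)=0$, then $R$ has an automorphism of order $31$ whose fixed ring is $K$.
\end{enumerate}
\end{lem}
\begin{proof}
An endomorphism is given by power series $x',y'$ without constant term such that
\begin{equation}\label{eqn:end}
f(x',y')\equiv uf \pmod{(x,y)^{10}}
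\end{equation}
for some $u\in K[[x,y]]$. The linear parts $l_1,l_2$ of $x',y'$ satisfy $l_1^2l_2^2=u(0)x^2y^2$. If both are nonzero, then $(l_1,l_2)$ is $(ax,by)$ or $(by,ax)$ with $ab\neq0$, and the endomorphism is invertible. If one of them is zero, then $x^8y$ is sent to $\fm^{10}=0$.

On the other hand, $x^8y\ne0$ in $R$, because the associated graded ring of $R$ is $K[x,y]/((x^2y^2)+(x,y)^{10})$. So the complement of $\Aut(R)$ is $M_2$.

We claim that automorphisms have only finitely many linear parts. It suffices to treat the subgroup of index at most two where $(l_1,l_2)=(ax,by)$. Setting $y=0$ and then $x=0$ in \eqref{eqn:end} gives
\begin{align*}
(x'y')^2|_{y=0}&\equiv(a^2b^2-a^7)x^7 \pmod{x^8},\\
(x'y')^2|_{x=0}&\equiv(a^2b^2-b^9)y^9 \pmod{y^{10}}.
\end{align*}
A nonzero square has even order, so $a^7=a^2b^2=b^9$. Thus $a^{31}=1$ and $b^2=a^5$, which proves the claim.

The open set $\Aut(R)$ is therefore the preimage of a finite set of matrices, so it is closed. This proves (1). It is also an extension of a finite group by a unipotent group, which proves (2).

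For (3), let $\mu_{31}$ act with weights $2$ and $5$ on $x$ and $y$. All three monomials of $f$ have weight $14$ modulo $31$, so the action descends to $R$. The only nonconstant monomial of weight zero and degree at most $9$ is $x^3y^5$. In $R$ it equals $-xy^3(x^7+y^9)=0$.
\end{proof}

\subsection{An obstruction to the blow-up theorem}
Let $(X,Z)$ be a pair with an equivariant retraction $X\to Z$. Let $Z^\circ\subseteq Z$ be an invariant open subscheme, possibly empty. For $S$ over $Z$, write
\[
S^\circ=S\times_ZZ^\circ,\qquad \partial J(S)=J(S)\setminus J(S^\circ).
\]

\begin{lem}\label{lem:obstruction}
Let $C$ be a $Q$-stable open and closed subset of $\partial J(X)$. Suppose that for every jet in $C(K)$, the image of the ideal of $Z$ generates an ideal of $R$ containing $\fm$. If $\gamma$ is a motivic weak equivalence for both $(X,Z)$ and $(X^\circ,Z^\circ)$, then $h_{C\setminus J(U)}(X)=0$.
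\end{lem}
\begin{proof}
Apply $h$ to the square formed by $P,X',Z,X$. Collapsing $U$ in both $X'$ and $X$ does not change the total fiber, so this square of complexes is homotopy Cartesian. The same holds over $Z^\circ$. Hence the complexes $h_{\partial J(S)}(S)$, for $S=P,X',Z,X$, form a homotopy Cartesian square. Taking supports in the preimages of $C$ gives a direct summand, which is again homotopy Cartesian.

The preimages of $C$ in $J(Z)$ and $J(P)$ are empty. For a jet of $X'$, the ideal of $Z$ generates a principal ideal of $R$. As $\fm$ is not principal, a principal ideal containing $\fm$ is the unit ideal. So the preimage of $C$ in $J(X')$ is $C\cap J(U)$. By excision, we conclude that $h_C(X)\to h_{C\cap J(U)}(U)$ is an equivalence. Its fiber is $h_{C\setminus J(U)}(X)$.
\end{proof}

\section{Failure of the purity and blow-up theorems}\label{sec:fail}

\subsection{The test pairs}
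We use Thomason's theorem \cite[\S~2]{Thomason} that on any $S\in\Sm^G_k$, every equivariant coherent sheaf is a quotient of an equivariant vector bundle.

\begin{lem}\label{lem:lift}
Let $S\in\Sm^G_k$ and let $\iota:T\to S$ be an affine equivariant morphism, not necessarily of finite type. Let $\omega:\sW\to\sO_T$ be a surjection of equivariant quasi-coherent sheaves. Then there is a surjection $\pi:E\to\sO_S$ from an equivariant vector bundle such that $\iota^*\pi$ factors equivariantly through $\omega$.
\end{lem}
\begin{proof}
Since $\iota_*$ is exact, the sheaf $\iota_*\sW\times_{\iota_*\sO_T}\sO_S$ surjects onto $\sO_S$. It is the union of its equivariant coherent subsheaves, so one of them surjects onto $\sO_S$. Write that subsheaf as a quotient of an equivariant vector bundle $E$ and use adjunction.
\end{proof}

Suppose we are given equivariant maps of vector bundles $\pi:E\to\sO_Z$ and $g:F\to\sO_Z$ on $Z$, with $\pi$ surjective. For $i\in\{1,2\}$, choose generators $f_1,\dots,f_s$ of the ideal of $Y_i\subset\A^2$. Let $G$ act trivially on $\A^2$. Inside $\A^2\times\bigl(E^{\oplus s}\oplus\Hom(F,E)^{\oplus2}\bigr)$, with coordinates $(x,y,u_1,\dots,u_s,v_1,v_2)$, define $X_i$ by
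\begin{equation}\label{eqn:test}
\pi(u_j)=f_j(x,y)\quad(1\le j\le s),\qquad \pi\circ v_1=xg,\qquad\pi\circ v_2=yg.
\end{equation}
This is a torsor under a vector bundle on $Z\times\A^2$, so $X_i\in\Sm^G_k$. The zero section makes $(X_i,Z)$ a pair with a retraction. We denote its complement by $U_i$ and its normal bundle by $N_i$. Since $f_j\in(x,y)^2$, the bundle $N_i$ is given by \eqref{eqn:test} with every $f_j$ replaced by $0$.

\subsection{Positive characteristic}

\begin{lem}\label{lem:charp}
Let ${\rm char}(k)=p>0$ and let $\Gamma\subseteq G_K$ be a closed subgroup scheme which is not linearly reductive. Then there are a subgroup scheme $H\subseteq\Gamma$ and a surjection of $G$-representations $\pi:E\to k$ with $\pi(E_K^H)=0$.
\end{lem}
\begin{proof}
We first find a finite $H\subseteq\Gamma$ which is not linearly reductive. In a finite-dimensional representation, the invariants of $\Gamma^0$ are those of a sufficiently large Frobenius kernel. So if $\Gamma^0$ is not linearly reductive, some Frobenius kernel will do. Otherwise $\Gamma^0$ is diagonalizable and $p$ divides the number of components. Then $\Gamma^0(K)$ is uniquely $p$-divisible, so $\Gamma(K)$ contains a subgroup $H$ of order $p$.

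Choose a surjection of $H$-representations $W\to K$ which vanishes on $W^H$. Since $H$ is finite, $G_K/H$ is affine. Apply Lemma~\ref{lem:lift} to $G_K/H\to\Spec(k)$ and the associated surjection of homogeneous bundles. Then $\pi_K$ factors $H$-equivariantly through $W$.
\end{proof}

\begin{prop}\label{prop:charp}
If ${\rm char}(k)>0$ and $Z$ does not have reductive isotropy, then {\rm (3)} and {\rm (4)} of Theorem~\ref{thm:main} both fail.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:charp} to a stabilizer of $Z$ which is not linearly reductive. Then $J(Z)\neq\emptyset$. Take $Q=1$, and form $X_1$ from the constant bundle $E$ and $F=0$. Set $L=(E_K^H)^{\oplus s}$ and $r=\dim L$. Since $\pi$ vanishes on $E_K^H$, we have
\[
J(X_1)_{\rm red}=J(Z)_{\rm red}\times M_1\times(L\otimes R),\qquad
J(N_1)=J(Z)\times\bigl((K^2\oplus L)\otimes R\bigr).
\]
By the Thom isomorphism, the lowest nonzero cohomology of $h(X_1/U_1)$ is in degree $2r$, while that of $h(\Th(N_1))$ is in degree $2r+4$. So (3) fails.

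Next take $Z^\circ=\emptyset$ and $C=J(Z)\times\Aut(R)\times(L\otimes R)$. This set is open and closed by Lemma~\ref{lem:rigid}. For a jet in $C$, the images of $x$ and $y$ generate $\fm$. We have $C\setminus J(U_1)=J(Z)\times\Aut(R)\times(L\otimes\fm)$, and cohomology with supports in this set is nonzero in degree $2r$. So (4) fails by Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{Characteristic zero}
Assume now that ${\rm char}(k)=0$. A constant bundle $E$ no longer suffices, since a non-reductive group can lie in a reductive one. We shall arrange that the obstruction comes from one Galois conjugacy class of orbits, and detect it by an Euler characteristic.

In characteristic zero, $\chi$ is additive on algebraic spaces of finite type over $K$, and it can be computed by integrating over the fibers of a morphism. We also use Laumon's theorem \cite{Laumon}: for a separated morphism $\phi$ of $K$-schemes of finite type, $R\phi_*$ and $R\phi_!$ agree on Grothendieck groups of constructible $\ell$-adic sheaves.

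\begin{lem}\label{lem:euler}
Let $C\subseteq J(S)$ be a closed subset on which $Q$ acts freely. Then $h_C(S)$ has finite total dimension, and its Euler characteristic is $\chi(C/Q)$.
\end{lem}
\begin{proof}
The quotient $C/Q$ is a quasi-separated algebraic space of finite type. If $i$ is its inclusion in $[J(S)/Q]$, then $h_C(S)=R\Gamma(C/Q,i^!\Q_\ell)$. The stalks of $i^!\Q_\ell$ can be computed on $J(S)$. They have Euler characteristic $1$, by Laumon's theorem for the open immersion $J(S)\setminus C\inj J(S)$.

It remains to note that the Euler characteristic of the cohomology of a constructible complex is the integral of those of its stalks. For separated schemes in characteristic zero, this follows from Laumon's theorem. It extends to quasi-separated algebraic spaces by Nisnevich Mayer--Vietoris sequences.
\end{proof}

\begin{lem}\label{lem:nonred}
Let $H$ be a non-reductive affine algebraic group over an algebraically closed field $\Omega$ of characteristic zero, and let $V$ be a finite-dimensional representation. Then there is a surjection of finite-dimensional representations $\omega:W\to\Omega$ such that $\omega\circ\phi=0$ for every equivariant linear map $\phi:V\to W$.
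\end{lem}
\begin{proof}
Choose $\xi\neq0$ in the Lie algebra of the unipotent radical. By the Levi decomposition, the quotient of $H$ by the additive group generated by $\xi$ is affine. So $H$ is a trivial torsor over it, and some $t\in\sO(H)$ satisfies $\xi t=1$.

Let $n=\dim V$. Let $W^\vee\subset\sO(H)$ be the subrepresentation generated by $1$ and $t^n$, and put $\omega=1\in W^\vee$. Then $\omega=\xi^n(t^n/n!)$, whereas $\xi^n=0$ on $V^\vee$. Hence $\phi^\vee(\omega)=0$.
\end{proof}

\begin{prop}\label{prop:char0}
If ${\rm char}(k)=0$ and $Z$ does not have reductive isotropy, then {\rm (3)} and {\rm (4)} of Theorem~\ref{thm:main} both fail.
\end{prop}
\begin{proof}
Let $Z^\circ\subseteq Z$ be the union of the images of all equivariant \'etale maps $W\to Z$ with $W$ cohomologically affine. The preimage in some $W_K$ of a closed orbit of $Z^\circ_K$ contains a closed orbit. The latter is cohomologically affine, so its stabilizer is reductive. This stabilizer has finite index in that of the original orbit. Thus $Z^\circ$ has reductive isotropy, and in particular $Z^\circ\ne Z$. By Lemma~\ref{lem:AHR}, no $K$-point of $Z\setminus Z^\circ$ has reductive stabilizer.

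Choose $z\in(Z\setminus Z^\circ)(K)$ for which $(\dim G_z,|\pi_0(G_z)|)$ is lexicographically maximal. This is possible because the stabilizers form a family of finite type. Set
\[
H=G_z,\qquad Q=N_{G_K}(H)/H,\qquad B=Z^H\setminus(Z^\circ)^H.
\]
Thus $\partial J(Z)$ consists of the jets based in $B$. By maximality, every point of $B(K)$ has stabilizer exactly $H$, so $Q$ acts freely on $B$. The orbit of any geometric point of $B$ has minimal dimension in $Z\setminus Z^\circ$, so it is closed.

Let $O\subseteq Z$ be the reduced closed subscheme such that $O_K$ is the union of the Galois conjugates of the orbit of $z$. Let $J_O\subseteq\partial J(Z)$ be the set of jets based in $O_K$. Choose an equivariant vector bundle $F$ and a map $g:F\to\sO_Z$ whose image is the tenth power of the ideal of $O$.

\vskip .2cm

{\bf Claim 1:} There is a surjection $\pi:E\to\sO_Z$ of equivariant vector bundles with the following property. For every geometric point $\zeta$ of $\partial J(Z)$, every $H$-equivariant map $\phi:\zeta^*(F\oplus\sO_Z)\to\zeta^*E$ satisfies $\pi\circ\phi=0$.

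{\sl Proof of claim 1:}
First fix a point $\zeta$, with values in an algebraically closed field $\Omega$. It defines an equivariant morphism
\[
\iota:(G_\Omega/H_\Omega)\times_\Omega\Spec(R_\Omega)\to Z.
\]
This morphism is affine, since the orbit of the base point is closed in $Z_\Omega$ and its stabilizer contains $H_\Omega$ with finite index. Apply Lemma~\ref{lem:nonred} to $V=\zeta^*(F\oplus\sO_Z)$. Then apply Lemma~\ref{lem:lift} to $\iota$ and the homogeneous bundle defined by $W$. We obtain $\pi$ such that $\zeta^*\pi$ factors through $\omega\otimes1:W\otimes R_\Omega\to R_\Omega$. This is a direct sum of copies of $\omega$, so the property holds at $\zeta$.

For a given $\pi$, the locus where the property fails is the image of an open subset of $J(\Hom(F\oplus\sO_Z,E))$, so it is constructible. By compactness of the constructible topology, there are finitely many surjections such that at each point of $\partial J(Z)$ one of them has the property. Their fiber product over $\sO_Z$ has it everywhere. This proves the claim.

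\vskip .2cm

{\bf Claim 2:} The integer $c=\chi(J_O/Q)$ is nonzero.

{\sl Proof of claim 2:}
Let $J_b$ be the scheme of jets of $Z$ based at $b$. All points of $O_K\cap B$ have stabilizer $H$. So they form finitely many free $Q$-orbits, say $m\geq1$. Each such point $b$ is the image of $z$ under a Galois automorphism followed by an element of $G(K)$. This transformation carries $G_z=H$ to $G_b=H$, so $J_b$ is a Galois conjugate of $J_z$. Therefore $c=m\,\chi(J_z)$.

The automorphism of Lemma~\ref{lem:rigid}(3) acts on $J_z$, and its only fixed point is the constant jet. So $\chi(J_z)\equiv1\pmod{31}$. This proves the claim.

\vskip .2cm

Form $X_1$ and $X_2$ from $\pi$ and $g$. We compute the fiber of $J(X_i)\to J(Z)$ over a $K$-point $\zeta$ of $\partial J(Z)$. By Claim~1, the left sides of \eqref{eqn:test} vanish for all $H$-invariant $u_j$ and $v_j$. So these coordinates range freely over a vector space $L_\zeta$. The remaining conditions are
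\[
(x,y)\in M_i,\qquad x\,\zeta^*g=y\,\zeta^*g=0.
\]
If $\zeta\in J_O$, then $\zeta^*g=0$ because $\fm^{10}=0$. Otherwise $\zeta^*g$ is surjective. Hence the reduced fiber is
\begin{equation}\label{eqn:fiber}
M_i\times L_\zeta\quad\text{if }\zeta\in J_O,\qquad\quad \{0\}\times L_\zeta\quad\text{if }\zeta\in\partial J(Z)\setminus J_O.
\end{equation}
Requiring the base point to lie on $Z\subset X_i$ replaces $L_\zeta$ by a linear subspace.

\vskip .2cm

{\sl Failure of {\rm (3)}:}
For $S=X_i$ or $S=N_i$, let $\Sigma(S)\subseteq J(S)$ be the closed set of jets based in $B\subseteq Z^H\subseteq S^H$. There is an exact triangle
\[
h_{\Sigma(S)}(S)\to h\bigl(S/(S\setminus Z)\bigr)\to h\bigl(S^\circ/(S^\circ\setminus Z^\circ)\bigr).
\]
Its terms are bounded below and finite-dimensional in each degree. By Lemma~\ref{lem:euler}, the second map is an isomorphism in large degrees, and
\[
\chi(\Sigma(S)/Q)=\sum_n(-1)^n\Bigl(\dim h^n\bigl(S/(S\setminus Z)\bigr)-\dim h^n\bigl(S^\circ/(S^\circ\setminus Z^\circ)\bigr)\Bigr).
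\]
The pair $(X_i^\circ,Z^\circ)$ is good by Theorem~\ref{thm:positive}. So any isomorphism $X_i/U_i\simeq\Th(N_i)$ forces $\chi(\Sigma(X_i)/Q)=\chi(\Sigma(N_i)/Q)$.

All fibers of $\Sigma(N_i)\to\partial J(Z)$ are vector spaces. Integrating over $\partial J(Z)/Q$ and using \eqref{eqn:fiber}, we find
\[
\chi(\Sigma(X_i)/Q)-\chi(\Sigma(N_i)/Q)=c\,(\chi(M_i)-1).
\]
Thus (3) would imply $\chi(M_1)=\chi(M_2)=1$. But $\chi(M_1)-\chi(M_2)=\chi(\Aut(R))>0$ by Lemma~\ref{lem:rigid}.

\vskip .2cm

{\sl Failure of {\rm (4)}:}
By \eqref{eqn:fiber}, the coordinates $(x,y)$ define a $Q$-invariant map $\partial J(X_1)_{\rm red}\to M_1$. Let $C$ be the preimage of $\Aut(R)$. It is open and closed, and for a jet in $C$ the images of $x$ and $y$ generate $\fm$. The set $C\setminus J(U_1)$ lies over $J_O$, and each of its fibers over $J_O$ is the product of $\Aut(R)$ with a vector space.

By Lemma~\ref{lem:euler}, the Euler characteristic of $h_{C\setminus J(U_1)}(X_1)$ is $c\,\chi(\Aut(R))\neq0$. Since $(X_1^\circ,Z^\circ)$ is good, Lemma~\ref{lem:obstruction} shows that $\gamma$ is not a motivic weak equivalence for $(X_1,Z)$.
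\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:positive}, (1) implies (2) and (4). Clearly (2) implies (3). By Propositions~\ref{prop:charp} and~\ref{prop:char0}, each of (3) and (4) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If (1) holds, then every closed subgroup scheme of $G_K$ is linearly reductive. So (2), (3) and (4) follow from Theorem~\ref{thm:positive}. Suppose now that (1) fails.

In positive characteristic, $G$ is not linearly reductive by Nagata's theorem. Take $Z=\Spec(k)$. Choose $H$ and $\pi$ as in Lemma~\ref{lem:charp}, and set $T=\pi^{-1}(1)$.

In characteristic zero, $G_{k'}$ contains a copy of $\mathbb G_a$ for some finite extension $k'\subseteq K$ of $k$. Take $T=G_{k'}$ and $Z=G_{k'}/\mathbb G_a$, viewed as objects of $\Sm^G_k$, and let $H=(\mathbb G_a)_K$.

In both cases $Z$ does not have reductive isotropy. So (2) and (3) fail by Theorem~\ref{thm:main}. Moreover, $T\to Z$ is an equivariant torsor under a vector bundle, with $T^H=\emptyset$ and $Z^H\ne\emptyset$. Hence $h(T)=0$ and $h(Z)\neq0$, so (4) fails.
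\end{proof}

The schemes $T$ and $Z$ in this proof are $G$-quasi-projective. When $G$ is reductive in characteristic zero and $G^0$ is not a torus, they are therefore isomorphic in the category of \cite{Hoyois}, but not in ${\rm Ho}^G_{\A^1}(k)$.

\end{document}
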